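\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}

\title{Traces on crossed products via stationary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ursu described all tracial states on the universal and reduced crossed products of a unital C*-algebra by a discrete group $G$. We give a short proof of both descriptions from textbook facts. The deep ingredient of the existing proof is the theorem of Bryder and Kennedy that traces on a reduced crossed product are supported on the amenable radical, which rests on the theory of boundary actions. We prove it directly. A state extension of the trace defines a Markov operator on $\ell^\infty(G)$, and the Cauchy--Schwarz inequality forces each stationary mean of this operator to be invariant under the support of the trace. With scalar coefficients, this proves the unique trace theorem of Breuillard, Kalantar, Kennedy and Ozawa without using boundaries.
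\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results}

A trace on a crossed product restricts to an invariant trace on the coefficient algebra, so describing all traces amounts to describing the extensions of each invariant one. Ursu \cite{ursu} solved this problem for arbitrary actions of discrete groups on unital C*-algebras. The purpose of this paper is to give an elementary and self-contained proof of his solution.

Throughout, a discrete group $G$ acts by *-automorphisms on a unital C*-algebra $A$. No countability or separability is assumed. We write $t$ and $\lambda_t$ for the canonical unitaries in the universal crossed product $A \rtimes_u G$ and the reduced crossed product $A \rtimes_\lambda G$, respectively. A \emph{trace} is a tracial state, and $R_a(G)$ is the amenable radical, that is, the largest amenable normal subgroup of $G$. We fix a $G$-invariant trace $\tau$ on $A$, with GNS representation $\pi$. The von Neumann algebra $M = \pi(A)''$ inherits a trace $\tau_M$ and an action of $G$. For a normal subgroup $N$, the group $G$ acts on $A \rtimes_u N$ by $s \cdot (at) = (s \cdot a)\, sts^{-1}$.

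\begin{definition}
Let $N$ be a normal subgroup of $G$. A \emph{weak expectation over $N$} is a $G$-equivariant unital completely positive map $F : A \rtimes_u N \to M$ extending $\pi$. A \emph{coefficient family over $N$} is a family $\{x_t\}_{t \in N}$ in $M$ such that:
\begin{enumerate}
\item[(a)] $x_e = 1$;
\item[(b)] $x_t y = (t \cdot y) x_t$ for $t \in N$ and $y \in M$;
\item[(c)] $s \cdot x_t = x_{sts^{-1}}$ for $s \in G$ and $t \in N$;
\item[(d)] $[x_{st^{-1}}]_{s,t \in I} \geq 0$ for each finite $I \subseteq N$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{ursu}}]\label{thm:universal}
The formulas $x_t = F(t)$ and $\sigma(at) = \tau_M(\pi(a)x_t)$ give bijections between:
\begin{enumerate}
\item the weak expectations $F$ over $G$;
\item the coefficient families $\{x_t\}$ over $G$;
\item the traces $\sigma$ on $A \rtimes_u G$ that extend $\tau$.
\end{enumerate}
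\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{ursu}}]\label{thm:reduced}
The formulas $x_t = F(t)$ and
\[
\sigma(a\lambda_t) =
\begin{cases}
\tau_M(\pi(a)x_t) & \text{if } t \in R_a(G), \\
0 & \text{if } t \notin R_a(G)
\end{cases}
\]
give bijections between:
\begin{enumerate}
\item the weak expectations $F$ over $R_a(G)$;
\item the coefficient families $\{x_t\}$ over $R_a(G)$;
\item the traces $\sigma$ on $A \rtimes_\lambda G$ that extend $\tau$.
\end{enumerate}
\end{theorem}

The main difficulty lies in the vanishing outside $R_a(G)$. For this, \cite{ursu} quotes the following result of Bryder and Kennedy. The case $A = \mathbb{C}$ is due to Breuillard, Kalantar, Kennedy and Ozawa \cite[Theorem~4.1]{bkko}.

\begin{theorem}[{\cite[Theorem~5.2]{bk}}]\label{thm:support}
If $\sigma$ is a trace on $A \rtimes_\lambda G$, then $\sigma(a\lambda_t) = 0$ for all $a \in A$ and $t \notin R_a(G)$.
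\end{theorem}

The proofs of this theorem known to us all use boundaries. The simplest is Haagerup's \cite[Section~3]{haagerup}, written for $A = \mathbb{C}$. It starts from Furman's theorem \cite{furman}, which provides a minimal strongly proximal $G$-space $X$ on which a given $t \notin R_a(G)$ acts nontrivially. The trace is extended to $C(X) \rtimes_\lambda G$, and strong proximality is used to make the extension multiplicative on $C(X)$. The relation $\lambda_t f = (t \cdot f)\lambda_t$ then gives the vanishing.

We keep this last relation, but apply it in $\ell^\infty(G)$. Our main observation is that exact multiplicativity is not needed. An \emph{arbitrary} state extension of $\sigma$ defines a Markov operator $P$ on $\ell^\infty(G)$. Along the iterates $P^k f$, the failure of multiplicativity is bounded by the successive differences of a decreasing sequence of nonnegative numbers, and so it tends to zero. This produces an invariant mean for the subgroup generated by the support of $\sigma$. The argument uses only the Hahn--Banach theorem, weak* compactness and the Cauchy--Schwarz inequality. In particular, the construction of boundaries from extreme points of minimal convex sets, strong proximality, Furman's theorem and the auxiliary crossed product all drop out.

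The telescoping of variances that we use is familiar from $L^2$-bounded martingales, and the outcome resembles the zero--two laws for Markov operators \cite{os,derriennic}. Poisson maps and stationarity were brought into the study of $C^*_\lambda(G)$ by Hartman and Kalantar \cite{hk}, there with respect to probability measures on $G$ and in combination with boundary theory. We have not seen the present argument elsewhere.

For the bijections themselves, we follow the cycle $(1) \to (2) \to (3) \to (1)$ of \cite{ursu}, and shorten its steps. To pass from a trace to a weak expectation, both Ursu and the generalization of Christensen and Thomsen \cite[Section~3]{ct} first embed $M$ into the von Neumann algebra generated by the crossed product, and then take a conditional expectation onto the image. We compress once to the GNS space of $\tau$, as in the classical passage from hypertraces to weak expectations (see \cite[Section~6.2]{bo}). No second von Neumann algebra is needed, and all the required properties follow from a single formula. Working over an arbitrary normal subgroup lets us treat both crossed products at once.

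For completeness, we also deduce Ursu's uniqueness criterion. Its terminology is recalled in Definition~\ref{def:inner}. This deduction is the polar decomposition argument of \cite{ursu}, which goes back to Kallman \cite{kallman}.

\begin{corollary}[{\cite[Theorem~1.8]{ursu}}]\label{cor:unique}
Put $N = G$ for the universal crossed product and $N = R_a(G)$ for the reduced one. Then $\tau$ has more than one tracial extension if and only if the action on $M$ is partially almost inner relative to $N$ with respect to a nontrivial positively compatible family.
\end{corollary}

\section{Preliminaries}

\subsection{The GNS representation of a trace}\label{sec:gns}

Let $H_\tau$ be the GNS space of $\tau$, and write $\wh{a} \in H_\tau$ for the class of $a \in A$, so that $\ip{\wh a}{\wh c} = \tau(c^*a)$. The vector state $\tau_M(y) = \ip{y\wh 1}{\wh 1}$ is a faithful normal trace on $M$. Consequently, an element $y \in M$ is determined by the numbers $\tau_M(\pi(a)y) = \ip{y \wh 1}{\wh{a^*}}$, $a \in A$.

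The unitaries $U_s \wh a = \wh{s \cdot a}$ define the action $s \cdot y = U_s y U_s^*$ on $M$. It preserves $\tau_M$ and makes $\pi$ equivariant. Right multiplication $r_d \wh a = \wh{ad}$ by $d \in A$ is bounded, with $r_d^* = r_{d^*}$. The \emph{commutation theorem} says that $M$ is the commutant of $\{r_d : d \in A\}$; see \cite[Section~6.1]{bo}.

\subsection{Crossed products}\label{sec:crossed}

Represent $A$ faithfully and unitally on a Hilbert space $H$, and put $\cH = \ell^2(G,H)$. For $a \in A$, $t \in G$ and $f \in \ell^\infty(G)$, define operators on $\cH$ by
\[
(a\eta)(g) = (g^{-1} \cdot a)\eta(g), \qquad (\lambda_t \eta)(g) = \eta(t^{-1}g), \qquad (f\eta)(g) = f(g)\eta(g).
\]
The first two kinds generate $A \rtimes_\lambda G$. With $(t \cdot f)(g) = f(t^{-1}g)$, we have $\lambda_t f \lambda_t^* = t \cdot f$. Since $\ell^\infty(G)$ commutes with $A$, it follows that
\begin{equation}\label{eq:commute}
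(a\lambda_t) f = (t \cdot f)(a\lambda_t).
\end{equation}

If $N$ is an amenable normal subgroup, then $A \rtimes_u N = A \rtimes_\lambda N$ \cite[Theorem~4.2.6]{bo}. Compression to $\ell^2(N,H)$ therefore gives a unital completely positive map
\[
E_N : A \rtimes_\lambda G \to A \rtimes_u N,
\]
which sends $a\lambda_t$ to $at$ if $t \in N$, and to $0$ otherwise. By this formula, $E_N$ is a $G$-equivariant $A$-bimodule map. It is a left inverse of the canonical homomorphism $A \rtimes_u N \to A \rtimes_\lambda G$, so we may regard $A \rtimes_u N$ as a subalgebra of $A \rtimes_\lambda G$.

Finally, the \emph{centralizer} of a state $\sigma$ is the set of $b$ with $\sigma(bz) = \sigma(zb)$ for all $z$. It is a closed subalgebra. Hence a state on a crossed product is a trace as soon as it is invariant under conjugation by the group unitaries and has $A$ in its centralizer.

\section{Stationary means}

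A \emph{mean} on $G$ is a state on $\ell^\infty(G)$. The following proposition is our replacement for boundary theory.

\begin{proposition}\label{prop:mean}
For every trace $\sigma$ on $A \rtimes_\lambda G$, there is a mean $m$ on $G$ such that
\[
\sigma(a\lambda_t)\, m(f) = \sigma(a\lambda_t)\, m(t \cdot f) \qquad (a \in A,\ t \in G,\ f \in \ell^\infty(G)).
\]
\end{proposition}

\begin{proof}
Extend $\sigma$ to a state $\phi$ on $B(\cH)$, and define a unital positive map
\[
\Phi : B(\cH) \to \ell^\infty(G), \qquad \Phi(x)(g) = \phi(\lambda_g^* x \lambda_g).
\]
Its restriction $P : \ell^\infty(G) \to \ell^\infty(G)$ satisfies $P(t \cdot f) = t \cdot Pf$. As $\sigma$ is a trace, $\Phi(b)$ is the constant function $\sigma(b)$ for every $b \in A \rtimes_\lambda G$. Let $m$ be a mean with $m \circ P = m$. For instance, start from any mean $m_0$ and take a weak* cluster point of $\frac1n \sum_{k=1}^n m_0 \circ P^k$. Put $\omega = m \circ \Phi$, a state on $B(\cH)$.

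For a state $\psi$ and a self-adjoint $h$, the Cauchy--Schwarz inequality gives
\[
\bigl|\psi\bigl(b(h - \psi(h))\bigr)\bigr|^2 \leq \|b\|^2 \bigl(\psi(h^2) - \psi(h)^2\bigr).
\]
Applying this to each of the states $\psi = \Phi(\,\cdot\,)(g)$, we obtain the pointwise inequality
\[
|\Phi(bh) - \sigma(b) Ph|^2 \leq \|b\|^2 \bigl(P(h^2) - (Ph)^2\bigr)
\]
for $b \in A \rtimes_\lambda G$ and real $h \in \ell^\infty(G)$. Now fix a real $f \in \ell^\infty(G)$, take $h = P^k f$, and apply $m$. Using $|m(v)|^2 \leq m(|v|^2)$ and $m \circ P = m$, we get
\begin{equation}\label{eq:variance}
|\omega(b\, P^k f) - \sigma(b) m(f)|^2 \leq \|b\|^2 (c_k - c_{k+1}), \qquad c_k = m\bigl((P^k f)^2\bigr).
\end{equation}
The case $b = 1$ shows that the nonnegative sequence $(c_k)$ is decreasing, so $c_k - c_{k+1} \to 0$. Thus \eqref{eq:variance}, together with its complex conjugate for $b^*$, yields
\[
\lim_k \omega(b\, P^k f) = \sigma(b) m(f) = \lim_k \omega((P^k f)\, b)
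\]
for every real $f$. For $b = a\lambda_t$, relation \eqref{eq:commute} reads $b\, P^k f = (P^k(t \cdot f))\, b$. Applying $\omega$ and letting $k \to \infty$ gives $\sigma(b) m(f) = \sigma(b) m(t \cdot f)$. Complex $f$ follow by linearity.
\end{proof}

\begin{example}
Let $A = \mathbb{C}$ and $G = \mathbb{Z}$, and let $\phi$ be the vector state of $(\delta_0 + \delta_1)/\sqrt{2}$. Its restriction to $C^*_\lambda(\mathbb{Z})$ is a trace with $\sigma(\lambda_1) = \frac12$. Here $Pf(n) = \frac12(f(n) + f(n+1))$, and the equation $m \circ P = m$ says precisely that $m$ is translation invariant. The mean $\phi|_{\ell^\infty(\mathbb{Z})}$ itself is not invariant.
\end{example}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $L$ be the subgroup generated by
\[
\{t \in G : \sigma(a\lambda_t) \neq 0 \text{ for some } a \in A\}.
\]
It is normal, because $\sigma((s \cdot a)\lambda_{sts^{-1}}) = \sigma(a\lambda_t)$. The mean $m$ of Proposition~\ref{prop:mean} is invariant under the generators of $L$, hence under $L$. Choose representatives $r$ for the cosets $Lr$, and extend each $f \in \ell^\infty(L)$ to $G$ by $\tilde f(lr) = f(l)$. Then $f \mapsto m(\tilde f)$ is a left invariant mean on $L$. So $L$ is amenable, and $L \subseteq R_a(G)$.
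\end{proof}

The next proposition supplies the bijections in both of the main theorems.

\begin{proposition}\label{prop:bijection}
Let $N$ be a normal subgroup of $G$, and let $D = A \rtimes_u N$. The formulas $x_t = F(t)$ and $\sigma(at) = \tau_M(\pi(a)x_t)$ give bijections between:
\begin{enumerate}
\item the weak expectations $F$ over $N$;
\item the coefficient families $\{x_t\}$ over $N$;
\item the $G$-invariant traces $\sigma$ on $D$ that extend $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{An injection from (1) to (2).} Since $F|_A = \pi$ is a *-homomorphism, $A$ lies in the multiplicative domain of $F$ \cite[Proposition~1.5.7]{bo}. That is, $F(atc) = \pi(a)x_t\pi(c)$ for $a,c \in A$, and so the $x_t$ determine $F$. Applying $F$ to $ta = (t \cdot a)t$ gives (b) for $y \in \pi(A)$, and then for $y \in M$ by weak* density. Conditions (a) and (c) hold because $F$ is unital and equivariant. Condition (d) holds because $F$ is completely positive and $[st^{-1}]_{s,t \in I} = vv^*$ for the column $v = (s)_{s \in I}$.

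\smallskip
\emph{An injection from (2) to (3).} Let $D_0$ be the algebraic crossed product, and define $\sigma$ linearly on $D_0$ by the stated formula. By (a), it extends $\tau$. By (b),
\begin{equation}\label{eq:bimodule}
\sigma(atc) = \tau_M(\pi(a)x_t\pi(c)) \qquad (a,c \in A,\ t \in N).
\end{equation}
Write $z \in D_0$ in the form $\sum_{t \in I} t^{-1}a_t$. Then $z^*z = \sum_{s,t} a_s^* st^{-1} a_t$, so by (d),
\[
\sigma(z^*z) = \tau_M\Bigl(\sum_{s,t \in I} \pi(a_s)^* x_{st^{-1}} \pi(a_t)\Bigr) \geq 0.
\]
The algebra $D_0$ is spanned by unitaries, and these act isometrically in the GNS construction for $\sigma$. The GNS representation of $D_0$ is therefore by bounded operators, and by universality $\sigma$ extends to a state on $D$. This state is $G$-invariant by (c) and the invariance of $\tau_M$. It has $A$ in its centralizer by \eqref{eq:bimodule} and the trace property of $\tau_M$. Hence it is a trace. It determines each $x_t$, as noted in Section~\ref{sec:gns}.

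\smallskip
\emph{The composite is onto.} Let $\sigma$ be as in (3), with GNS triple $(\rho, H_\sigma, \xi)$. Since $\sigma|_A = \tau$, the formula $V\wh a = \rho(a)\xi$ defines an isometry $V : H_\tau \to H_\sigma$. The map $F = V^*\rho(\,\cdot\,)V$ is unital and completely positive, and
\begin{equation}\label{eq:compression}
\ip{F(b)\wh a}{\wh c} = \sigma(c^*ba) \qquad (a,c \in A,\ b \in D).
\end{equation}
In particular, $F|_A = \pi$. Since $\sigma$ is tracial and $G$-invariant, \eqref{eq:compression} also gives
\begin{gather*}
\ip{F(b)r_d\wh a}{\wh c} = \sigma(c^*bad) = \sigma(dc^*ba) = \ip{F(b)\wh a}{r_d^*\wh c}, \\
\ip{F(s \cdot b)U_s\wh a}{U_s\wh c} = \sigma(s \cdot (c^*ba)) = \ip{F(b)\wh a}{\wh c}.
\end{gather*}
The first line and the commutation theorem show that $F(b) \in M$, and the second says that $F$ is equivariant. So $F$ is a weak expectation. Finally, \eqref{eq:compression} gives $\tau_M(\pi(a)F(t)) = \ip{F(t)\wh 1}{\wh{a^*}} = \sigma(at)$, so the composite sends $F$ to $\sigma$.

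Two injections whose composite is onto are both bijections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $N = G$ in Proposition~\ref{prop:bijection}. The action on $A \rtimes_u G$ is by inner automorphisms, so every trace is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Take $N = R_a(G)$, and view $D = A \rtimes_u N$ inside $A \rtimes_\lambda G$ as in Section~\ref{sec:crossed}. A trace $\sigma$ on $A \rtimes_\lambda G$ restricts to a $G$-invariant trace on $D$, and $\sigma = \sigma|_D \circ E_N$ by Theorem~\ref{thm:support}. Conversely, let $\sigma'$ be a $G$-invariant trace on $D$. As $E_N$ is an equivariant $A$-bimodule map, the state $\sigma' \circ E_N$ is $G$-invariant and has $A$ in its centralizer. It is therefore a trace extending $\sigma'$.

Thus $\sigma' \mapsto \sigma' \circ E_N$ is a bijection from the $G$-invariant traces on $D$ onto the traces on $A \rtimes_\lambda G$, and it preserves the restriction to $A$. Composing it with the bijections of Proposition~\ref{prop:bijection} gives the stated formulas.
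\end{proof}

It remains to translate these descriptions into the uniqueness criterion.

\begin{definition}[{\cite[Section~3]{ursu}}]\label{def:inner}
The action on $M$ is \emph{partially almost inner relative to $N$} with respect to $\{(p_t,u_t)\}_{t \in N}$ if, for all $t \in N$ and $s \in G$:
\begin{enumerate}
\item[(i)] $p_t$ is a $t$-invariant central projection, and $u_t$ is a unitary of $Mp_t$ such that $t$ acts on $Mp_t$ as $\Ad u_t$;
\item[(ii)] $u_e = 1$, $u_{t^{-1}} = u_t^*$ and $s \cdot u_t = u_{sts^{-1}}$ (the same identities then hold for the projections $p_t$).
\end{enumerate}
The family is \emph{nontrivial} if $p_t \neq 0$ for some $t \neq e$. It is \emph{positively compatible} if there are positive central elements $y_t$, with support projections $p_t$, such that:
\begin{enumerate}
\item[(iii)] $y_e = 1$, $y_{t^{-1}} = y_t$, $s \cdot y_t = y_{sts^{-1}}$, and $[u_{st^{-1}}y_{st^{-1}}]_{s,t \in I} \geq 0$ for each finite $I \subseteq N$.
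\end{enumerate}
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Setting $x_e = 1$ and all other $x_t = 0$ always gives a coefficient family. By Theorems~\ref{thm:universal} and~\ref{thm:reduced}, there is more than one extension exactly when some coefficient family over $N$ has $x_t \neq 0$ for some $t \neq e$. A nontrivial family satisfying (i)--(iii) gives such a family, namely $x_t = u_ty_t$.

Conversely, let $\{x_t\}$ be a coefficient family. Condition (d) for $I = \{e,t\}$ gives $x_t^* = x_{t^{-1}}$. Applying (b) to $t$ and $t^{-1}$ shows that $x_t^*x_t$ is central. By (b) and (c), we have $x_tx_t^* = (t \cdot x_{t^{-1}})x_t = x_t^*x_t$. So in the polar decomposition $x_t = u_ty_t$, the element $y_t$ is central and $u_t$ is a unitary of $Mp_t$, where $p_t$ is the support of $y_t$. Uniqueness of the polar decomposition gives (ii) and (iii), and in particular $t \cdot p_t = p_t$. For $z \in M$, condition (b) reads $(u_tz - (t \cdot z)u_t)y_t = 0$. Hence $u_tz = (t \cdot z)u_t$, which gives (i). Lastly, $p_t \neq 0$ if and only if $x_t \neq 0$.
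\end{proof}

\end{document}
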